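\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\Se}{\widetilde S_\epsilon}

\title{Isoclines and slow manifolds: A short proof for the Michaelis--Menten reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kristiansen and Szmolyan recently showed that the Michaelis--Menten reaction has a global slow manifold in three of its four generic asymptotic regimes, and not in the fourth. We give a short proof. The ratio of the rates at which the complex is formed and broken up turns out to be a global coordinate along the blown up manifold. In this coordinate, one identity gives normal hyperbolicity and one inequality gives convergence, in all charts and in all three regimes at once. Two boundary regimes are covered without extra work. In the fourth regime we find the regular connection between the two critical manifolds in closed form, and show that no other choice of blowups removes it, short of blowing up the regular orbit itself.
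\end{abstract}
\textit{Keywords:} Michaelis--Menten reaction, GSPT, blowup, isoclines, slow manifolds
\newline
\textit{2020 Mathematics Subject Classification:} 34C45, 34E15, 92C45

\section{Introduction}

Geometric singular perturbation theory (GSPT) produces slow manifolds on compact sets, once a scaling of the variables has been chosen \cite{fenichel,jones}. In a chemical reaction, a single orbit may pass through many such scales. The standard example is the Michaelis--Menten reaction $E+S\rightleftharpoons C\to E+P$, with dimensionless equations
\begin{equation}\label{mm}
\begin{aligned}
 \tilde u'&=-\tilde u+\tilde\alpha\tilde v+\tilde u\tilde v,\\
 \tilde\beta\tilde v'&=\tilde u-(\tilde\alpha+\tilde\gamma)\tilde v-\tilde u\tilde v.
\end{aligned}
\end{equation}
Here $\tilde u>0$ is the substrate and $\tilde v>0$ the complex. The positive parameters $\tilde\alpha,\tilde\beta,\tilde\gamma$ measure the dissociation rate, the total enzyme and the catalytic rate.

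Local reductions of \eqref{mm} have a long history, see \cite{heineken,segel,eilertsen,lapuz}. Globally, there is one distinguished orbit, which runs from $\tilde u=\infty$ to the origin \cite{davis,calder}. Kristiansen and Szmolyan \cite{KS} study it on all scales simultaneously by writing
\begin{equation}\label{scaling}
 (\tilde\alpha,\tilde\beta,\tilde\gamma,\tilde u,\tilde v)
 =\left(\e^{\alpha/\epsilon},\e^{\beta/\epsilon},\e^{\gamma/\epsilon},\e^{u/\epsilon},\e^{v/\epsilon}\right),
\end{equation}
with $(\alpha,\beta,\gamma)\in\mathbb R^3$ fixed, and they pose the following question.

\begin{problem}\label{problem}
For which $(\alpha,\beta,\gamma)$ does the whole orbit from infinity converge, as $\epsilon\to0$ and after blowup, to a normally hyperbolic critical manifold?
\end{problem}

Their answer \cite[Theorem 3.1]{KS} is that the only generic exception is $\alpha<\gamma<\beta$. The proof takes the regimes in turn and continues a slow or center manifold through the charts of each blowup.

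\subsection{Summary of main results}
We reprove this theorem using the variable
\begin{equation}\label{ydef}
 y=\frac{\tilde u(1-\tilde v)}{(\tilde\alpha+\tilde\gamma)\tilde v},
\end{equation}
whose level sets are the isoclines studied by Calder and Siegel \cite{calder}. The point is that $y$ remains a smooth coordinate on the blown up space. If $\gamma<\alpha$ or $\beta<\gamma$, then the critical manifold is $y=1$, its nontrivial eigenvalue is identically $-1$, and the orbit from infinity is uniformly and exponentially close to it. No invariant manifold theorem and no matching of charts is needed for this. For $\alpha<\gamma<\beta$, the same equations give both critical manifolds and an explicit connection between them. The only result from GSPT that we use is Fenichel's local normal form, which enters when we rule out other blowup sequences.

\subsection{Outline}
Section~\ref{sec:iso} introduces the coordinates and the blown up space. The theorem is stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:pos}--\ref{sec:complete}. Section~\ref{sec:disc} relates the argument to earlier work.

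\section{Isocline coordinates}\label{sec:iso}
Put
\[
 \tilde m=\tilde\alpha+\tilde\gamma,\qquad k=\tilde\alpha/\tilde m\in(0,1),\qquad \nu=(\tilde m/\tilde\beta)^{1/2}.
\]
By \eqref{ydef}, the system \eqref{mm} reads
\begin{equation}\label{mmy}
 \tilde u'=\tilde m\tilde v\,(k-y),\qquad \tilde\beta\tilde v'=\tilde m\tilde v\,(y-1).
\end{equation}
Define $x$ and $z$ by $\tilde u=(\tilde\beta\tilde m)^{1/2}x$ and $\tilde v=(1+\nu z)^{-1}$. Then $y=xz$, and division of the vector field by $\nu\tilde v$ gives
\begin{equation}\label{xz}
 \dot x=k-xz,\qquad \dot z=(1-xz)(1+\nu z)^2.
\end{equation}
Where $y>0$, we divide also by $z$ and obtain
\begin{equation}\label{xy}
 x'=x\,\frac{k-y}{y},\qquad y'=k-y+y(1-y)h,\qquad
 h:=\Big(\frac xy+\nu\Big)^2=\frac{\nu^2}{(1-\tilde v)^2}.
\end{equation}

\subsection{The orbit from infinity}
The next lemma holds for all parameter values. It is essentially due to \cite{calder}; we include a proof.

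\begin{lemma}\label{lem:orbit}
Exactly one orbit $\Se$ of \eqref{mm} in the open quadrant has $\tilde u\to\infty$ in backward time. It tends to the origin in forward time. Along it, $x$ and $y$ decrease, $z$ increases, $k<y<1$, and
\begin{equation}\label{bound}
 0<1-y<(1-k)\min\{1,(x+\nu)^{-2}\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{xy}, $y'>0$ for $y=k$ and $y'<0$ for $y\ge1$. So the strip $\Sigma=\{k\le y\le1\}$ is forward invariant. In $\Sigma$ we have $\tilde v<1$, and $\tilde u,\tilde v$ are nonincreasing, so all orbits tend to the only equilibrium, the origin. An orbit starting in $\Sigma$ at $\tilde u=n$ crosses the compact segment $\Sigma\cap\{\tilde u=1\}$. The orbit through an accumulation point of these crossings, as $n\to\infty$, stays in $\Sigma$ in backward time. It is monotone and has no equilibrium to converge to, so $\tilde u\to\infty$. This proves existence.

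Consider any orbit from infinity. It avoids $\{y\le k\}$, since this set is backward invariant and $\tilde u'\ge0$ there. It is therefore a graph over $\tilde u$, with slope given by
\begin{equation}\label{slope}
 \tilde\beta\,\frac{d\tilde v}{d\tilde u}=\frac{1-y}{y-k}.
\end{equation}
As $0<\tilde v<1$, the value of $y$ cannot stay bounded away from $1$ as $\tilde u\to\infty$. If $y\ge1$ somewhere, then $y$ would increase in backward time. Hence $k<y<1$, and so $x$, $\tilde v$ and $h$ decrease and $z$ increases.

Write $y'=yg$ with $g=k/y-1+(1-y)h$. At a zero of $g$ we have $g'=(1-y)h'<0$. If $g\ge0$ somewhere, then $g>0$ at all earlier times, and again $y$ would move away from $1$ in backward time. Hence $g<0$. This says that $y$ decreases and that
\[
 (1-y)(x+\nu)^2<(1-y)h<1-k/y<1-k .
\]
Together with $y>k$, this is \eqref{bound}.

Finally, the slope \eqref{slope} increases with $\tilde v$ for fixed $\tilde u$. The vertical distance between two orbits from infinity would therefore grow with $\tilde u$. But $\tilde v=\tilde u/(\tilde u+\tilde my)\to1$ on both, so they coincide.
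\end{proof}

\subsection{The blown up space}
By the \emph{extended system} we mean \eqref{mm} in the variables $(u,v)$ of \eqref{scaling}, together with $\epsilon'=0$. We use the same operations as \cite{KS}. A \emph{desingularization} multiplies the vector field by a function that is positive for $\epsilon>0$; in particular, the normalization of time chosen in \cite{KS} plays no role. A \emph{blowup} is, up to smooth changes of coordinates, one of the following:
\begin{itemize}
\item a spherical or cylindrical blowup, with a center that may depend on $\epsilon$;
\item a flat blowup $\eta=W(u,\epsilon)\hat\eta$ of a coordinate $\eta$ complementary to $(u,\epsilon)$, where the weight $W$ is smooth in the chart at hand and positive for $\epsilon>0$, see \cite{flat} and \cite[Section 9]{KS}.
\end{itemize}
A smooth function is called \emph{flat} if it vanishes to infinite order for $\epsilon=0$.

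Let $B$ be the half-plane $\{(u,\epsilon):\epsilon\ge0\}$, blown up at finitely many points of its boundary. At a center $u=c(\epsilon)$ we have the scaling chart and the right and left corner charts,
\begin{equation}\label{charts}
 u=c+\epsilon u_2,\qquad\text{and}\qquad u=c\pm r,\quad\epsilon=r\rho.
\end{equation}
The boundary $\partial B=\{\epsilon=0\}$ is a connected curve, namely the $u$-axis with a semicircle inserted at each center. We need two facts.
\begin{enumerate}
\item[(F1)] The vector field $x\partial_x=\epsilon\partial_u$ is smooth on $B$. In the charts \eqref{charts} it equals $\partial_{u_2}$ and $\pm\rho(r\partial_r-\rho\partial_\rho)$.
\item[(F2)] If $c$ is a center, then near each point of $B$ either $\e^{(u-c)/\epsilon}$ or its reciprocal is smooth. In the charts \eqref{charts} it equals $\e^{u_2}$ and $\e^{\pm1/\rho}$.
\end{enumerate}

\begin{lemma}\label{lem:space}
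Let $c$ be one of the centers of $B$, and define $\eta$ by $\e^{-v/\epsilon}-1=\e^{(c-u)/\epsilon}\eta$. Then $B\times\{\eta>0\}$ is an open subset of a space obtained from $(u,v,\epsilon)$-space by a sequence of blowups.
\end{lemma}

\begin{proof}
Blow up $(u,v,\epsilon)=(c,0,0)$ to a sphere, and then the two rays $v=\min(0,u-c)$, $\epsilon=0$, to cylinders. On the sphere, with $v=\epsilon v_2$, we have $\eta=\e^{u_2}(\e^{-v_2}-1)$. On the left cylinder, with $v=u-c+\epsilon v_3$, we have $\eta=\e^{-v_3}-\e^{-1/\rho}$. Both are smooth changes of coordinates. On the right cylinder, with $v=\epsilon v_2$, we have $\e^{-v_2}-1=\e^{-1/\rho}\eta$, which is a flat blowup of $v_2=0$. Each further center $c'$ of $B$ corresponds to a cylindrical blowup of the line $u=c'$, $\epsilon=0$.
\end{proof}

We shall use the centers
\[
 m:=\epsilon\log\tilde m=\max(\alpha,\gamma)+\epsilon\log(1+\e^{-|\alpha-\gamma|/\epsilon}),\qquad u_+:=\tfrac12(\beta+m).
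\]
Like $k$, they are smooth in $\epsilon\ge0$. We have $x=\e^{(u-u_+)/\epsilon}$. In Lemma~\ref{lem:space}, the choice $c=m$ gives $\eta=y$, and $c=\alpha$ gives $\eta=y/k$.

\section{Main result}\label{sec:main}
The generic cases are labelled in \cite{KS} as
\[
 \text{(i) }\max(\alpha,\beta)<\gamma,\qquad
 \text{(ii) }\max(\beta,\gamma)<\alpha,\qquad
 \text{(iii1) }\gamma<\alpha<\beta,\qquad
 \text{(iii2) }\alpha<\gamma<\beta.
\]
A critical manifold is a curve of equilibria in $\{\epsilon=0\}$. It is normally hyperbolic if the linearization at each of its points has exactly one nonzero eigenvalue.

\begin{definition}[{\cite[Definition 1]{KS}}]\label{def:global}
A family of invariant curves of \eqref{mm} joining $\tilde u=\infty$ to the origin, $0<\epsilon\ll1$, is a \textnormal{global slow manifold} if the following holds after some sequence of blowups and desingularizations of the extended system. In every chart the curves converge, uniformly on compact sets as $\epsilon\to0$, to a normally hyperbolic critical manifold, and these limits together form a connected curve $S_0$.
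\end{definition}

\begin{remark}\label{rem:regular}
It is understood that regular orbits are not blown up. Otherwise every orbit would be slow: for $\xi<0$, the substitution $\eta=\e^{\xi/\epsilon}\hat\eta$ and multiplication by $\epsilon$ turn $\xi'=1$, $\eta'=0$ into $\xi'=\epsilon$, $\hat\eta'=-\hat\eta$. This convention is implicit in \cite{KS}, where nonexistence is deduced from the presence of regular flow. We use it only at the very end of the proof, to exclude charts that shrink onto the regular orbit $\Gamma_2$ below. Our own centers are vertices and edges of the tropical curve of \cite{KS}, a line of equilibria, and lines $u=\textnormal{const}$.
\end{remark}

The following answer to Problem~\ref{problem} contains \cite[Theorem 3.1]{KS}.

\begin{theorem}\label{thm:main}
Fix $(\alpha,\beta,\gamma)$.
\begin{enumerate}
\item[\textnormal{(a)}] If $\gamma<\alpha$ or $\beta<\gamma$, and in particular in the cases \textnormal{(i)}, \textnormal{(ii)} and \textnormal{(iii1)}, then $\Se$ is a global slow manifold. Its critical manifold is attracting, and along all of $\Se$,
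\begin{equation}\label{rate}
 0<1-y<\min\{\e^{(\gamma-\alpha)/\epsilon},\e^{(\beta-\gamma)/\epsilon}\}.
\end{equation}
\item[\textnormal{(b)}] In the case \textnormal{(iii2)}, a sequence of blowups and desingularizations gives two disjoint, normally hyperbolic and attracting critical manifolds $S^+$ and $S^-$. They are graphs over the blown up half-lines $u\ge\frac{\beta+\gamma}2$ and $u\le\alpha+\frac{\beta-\gamma}2$, respectively. A chain of three regular orbits $\Gamma_1,\Gamma_2,\Gamma_3$ leads from $S^+$ to $S^-$, and $\Se$ follows this chain as $\epsilon\to0$.
\item[\textnormal{(c)}] In the case \textnormal{(iii2)} there is no global slow manifold.
\end{enumerate}
\end{theorem}

\section{Cases (i), (ii) and (iii1)}\label{sec:pos}
We prove part (a). Let $B$ have the center $m$, and also the center $u_+$ if $\beta>\max(\alpha,\gamma)$. By Lemma~\ref{lem:space} we may work on $B\times\{y>0\}$. We desingularize \eqref{xy} by multiplying it by $\theta:=(1+h)^{-1}$. Since $\theta h=1-\theta$ and $k-y=(1-y)-(1-k)$, the result is
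\begin{equation}\label{key}
 X=(1-y)Z-(1-k)\theta\Big(\frac1y\,\epsilon\partial_u+\partial_y\Big),\qquad
 Z:=\frac\theta y\,\epsilon\partial_u+\big(\theta+(1-\theta)y\big)\partial_y.
\end{equation}

\emph{Smoothness.} By (F1) it is enough that $\theta$ is smooth, and for this it is enough that $h$ or $1/h$ is smooth near each point. If $\beta\le\max(\alpha,\gamma)$, then $\nu^{-2}$ is smooth, and so is $\tilde v=(1+\e^{(m-u)/\epsilon}y)^{-1}$ by (F2). Thus $1/h=\nu^{-2}(1-\tilde v)^2$ is smooth. If $\beta>\max(\alpha,\gamma)$, then $\nu$ is flat, and we apply (F2) to $x$ in $h=(x/y+\nu)^2$.

\emph{Normal hyperbolicity.} The coefficient $(1-k)\theta$ is flat. Indeed, $1-k$ is flat if $\gamma<\alpha$, while $\nu^{-2}$, and with it $\theta$, is flat if $\beta<\gamma$. Hence the connected curve
\[
 S_0=\partial B\times\{y=1\}
\]
consists of equilibria. At each of them, corners included, the linearization of $X$ is the rank one map $-Z\otimes dy$. Its only nonzero eigenvalue is $-dy(Z)=-(\theta+1-\theta)=-1$.

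\emph{Convergence.} As $1-k<\tilde\gamma/\tilde\alpha$ and $\nu^{-2}<\tilde\beta/\tilde\gamma$, the bound \eqref{bound} implies \eqref{rate}. So $\Se$, which is a graph over all $u\in\mathbb R$, converges uniformly to $S_0$. In particular it has no limit points in the rest of the blown up space. This proves (a).\qed

\section{Case (iii2)}\label{sec:neg}
We prove part (b). Now $\alpha<\gamma<\beta$, so $k$ and $\nu$ are flat. Put
\[
 u_-:=u_++\epsilon\log(k\sqrt\epsilon),\qquad q:=\e^{(u_--u)/\epsilon}=\frac{k\sqrt\epsilon}{x}.
\]
As $\epsilon\to0$, the interval $(u_-,u_+)$ tends to $U:=(\alpha+\frac{\beta-\gamma}2,\frac{\beta+\gamma}2)$, which has length $\gamma-\alpha$. Let $B$ have the centers $\alpha<u_-<u_+$. (The translation by $u_-$ is only continuous at $\epsilon=0$. Since $\epsilon'=0$, it adds no terms to the equations, which will be smooth in every chart.)

We perform the blowups of Lemma~\ref{lem:space} with $c=\alpha$, except that the weight of the flat blowup of $\e^{-v/\epsilon}-1=\nu z$ now varies along $B$:
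\begin{equation}\label{weights}
 \nu z=\e^{(\alpha-u)/\epsilon}\,Y=\nu\epsilon^{-1/2}\,w=\nu\rho^{-1/2}\,w_1=\nu x^{-1}\,y.
\end{equation}
We use $Y=y/k$ on the open semicircle at $u_-$ and to its left, $w=\sqrt\epsilon z$ on that semicircle and from there up to $u_+$, $w_1$ in the left corner at $u_+$, and $y$ on the open semicircle at $u_+$ and to its right. Each weight is smooth where it is used. On the overlaps we have $w=qY$, $w=\sqrt r\,w_1$ and $y=x\rho^{-1/2}w_1$, with smooth positive factors. So \eqref{weights} describes a single flat blowup.

\subsection{The two critical manifolds}
Where $y$ is used, $1/x$ is smooth, and $\theta$ vanishes to infinite order on $\{1/x=0\}$. Just as in Section~\ref{sec:pos}, the identity \eqref{key} shows that
\[
 S^+=\{y=1,\ 1/x=0\}
\]
is a critical manifold with nontrivial eigenvalue $-1$. It extends from $u=\infty$ to the right corner at $u_+$. By \eqref{bound} we have $0<1-y<x^{-2}$, so $\Se$ converges to $S^+$ there.

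Where $Y$ is used, $1/q$ is smooth, and \eqref{xy} is the smooth vector field
\[
 (1-Y)\Big(\frac1Y\,\epsilon\partial_u+\partial_Y\Big)+Y(1-kY)h\,\partial_Y,\qquad
 h=\epsilon\Big(\frac1{qY}+\frac{\nu}{\sqrt\epsilon}\Big)^2.
\]
Since $h$ has the factor $\epsilon$,
\[
 S^-=\{Y=1,\ \epsilon=0\}
\]
is a critical manifold, again with nontrivial eigenvalue $-1$. It extends from the open semicircle at $u_-$ to $u=-\infty$.

\subsection{The regular flow}
Over the open semicircle at $u_+$, the system \eqref{xz} reduces to
\begin{equation}\label{inner}
 \dot x=-xz,\qquad\dot z=1-xz,
\end{equation}
which has no equilibria.

\begin{lemma}\label{lem:gamma1}
On compact subsets of $\{x>0\}$, $\Se$ converges to the orbit
\[
 \Gamma_1:\qquad \frac1x=\e^{t^2/2}\int_{-\infty}^t\e^{-s^2/2}\,ds,\qquad z=x+t,\qquad t\in\mathbb R,
\]
of \eqref{inner}. As $t\to-\infty$, $\Gamma_1$ tends to the endpoint of $S^+$. As $t\to\infty$, we have $x\to0$, $y\to0$ and $z^2/\log(1/x)\to2$.
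\end{lemma}

\begin{proof}
Since $\dot z-\dot x=1$, we may take $t=z-x$ as time. Then $\frac{d}{dt}(1/x)=1+t/x$, so
\[
 \frac1x=\e^{t^2/2}\Big(C+\int_{-\infty}^t\e^{-s^2/2}\,ds\Big).
\]
The curves $\Se$ cross $x=1$ with $0<z<1$. Take any accumulation point of these crossings as $\epsilon\to0$. By Lemma~\ref{lem:orbit} and continuous dependence, its entire orbit under \eqref{inner} satisfies $0\le xz\le1$ and $1-xz\le x^{-2}$. If $C>0$, then $z\to-\infty$ as $t\to-\infty$. If $C<0$, then $xz\to\infty$ in finite backward time. So $C=0$.

On this orbit $z>0$, because $z\ge0$ and $\dot z=1$ at a zero of $z$. It therefore crosses $x=1$ only once, and convergence follows. As $t\to-\infty$ we have $x\ge-t\to\infty$, and hence $y\to1$. As $t\to\infty$ we have $\log(1/x)=t^2/2+\mathcal O(1)$ and $z=t+o(1)$.
\end{proof}

For the rest of the chain, we write \eqref{xz} in terms of $(u,w)$ and divide by $\sqrt\epsilon$:
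\begin{equation}\label{uw}
 \dot u=q-w,\qquad \dot w=F:=(1-y)(1+\nu z)^2.
\end{equation}
Over $U$, the functions $q$, $y=xw/\sqrt\epsilon$ and $\nu z=\nu w/\sqrt\epsilon$ are flat. The limit is the regular system
\begin{equation}\label{parabola}
 \dot u=-w,\qquad \dot w=1,\qquad (u,w)\in U\times\mathbb R,
\end{equation}
whose orbits are the parabolas $u+w^2/2=\text{const}$. Over the open semicircle at $u_-$, multiplication of \eqref{uw} by $\epsilon$ gives the limit $u_2'=\e^{-u_2}-w$, $w'=0$, where $Y=w\e^{u_2}$. In these two systems we single out the orbits
\[
 \Gamma_2:\quad w=\sqrt{\beta+\gamma-2u},\quad u\in U,\qquad\qquad
 \Gamma_3:\quad w=w_*:=\sqrt{2(\gamma-\alpha)},\quad Y>1.
\]
The second one ends on $S^-$.

The three orbits meet at the corners. In the left corner at $u_+$ we multiply \eqref{uw} by $\sqrt r$, and in the right corner at $u_-$ by $r$. Up to smooth terms that vanish to infinite order at $\rho=0$, this gives, respectively,
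\[
 (r',\rho',w_1')=\big(rw_1,\,-\rho w_1,\,1-\tfrac12w_1^2\big)
 \qquad\text{and}\qquad
 (r',\rho',w')=(-rw,\,\rho w,\,r).
\]
In the first corner $w_1^2=z^2/\log(1/x)$. So $\Gamma_1$ ends at the saddle $(0,0,\sqrt2)$, whose unstable manifold is $\Gamma_2$. In the second corner $\Gamma_2$ ends at $(0,0,w_*)$, whose unstable manifold is $\Gamma_3$.

\begin{lemma}\label{lem:follow}
After $\Gamma_1$, the curves $\Se$ converge to $\Gamma_2$, to $\Gamma_3$, and to the part of $S^-$ beyond the endpoint of $\Gamma_3$, uniformly on compact subarcs.
\end{lemma}

\begin{proof}
Fix a large $R$ and let $\epsilon$ be small. Since $y$ decreases, the condition $Rk\le y\le1/R$ defines an arc $A$ of $\Se$. By Lemma~\ref{lem:gamma1}, $A$ starts in a compact subset of $\{x>0,\,z>0\}$ that depends only on $R$. Thus it starts at $(u,w)=(u_+,0)+o(1)$. On $A$ we have $q/w=k/y\le1/R$. As long as $w$ stays bounded, \eqref{uw} therefore gives
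\[
 \frac{d(w^2)}{du}=-\frac{2F}{1-k/y}=-2+\mathcal O(1/R).
\]
It follows that, on the part of $A$ with $u\ge\alpha$, $w$ does stay bounded and
\begin{equation}\label{warc}
 w^2=2(u_+-u)+\mathcal O(1/R)+o(1).
\end{equation}
Moreover $w/\sqrt\epsilon=z$ increases, so it is bounded away from zero. The arc ends when $Y=w\e^{(u-u_-)/\epsilon}$ equals $R$. By these two bounds on $w$, this happens at $u=u_-+o(1)$, where $w=w_*+\mathcal O(1/R)+o(1)$ by \eqref{warc}.

From there, continuous dependence in the scaling chart at $u_-$ carries $\Se$ along a line $w=\text{const}$ into any given neighborhood of $Y=1$. It never leaves that neighborhood, since $Y$ decreases and $Y>1$ by Lemma~\ref{lem:orbit}. Now let $\epsilon\to0$ and then $R\to\infty$.
\end{proof}

This proves (b).\qed

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}
By Lemma~\ref{lem:orbit}, $\Se$ is the only candidate for a global slow manifold, and by (b) its limit contains regular orbits. This is the ground on which (c) is concluded in \cite{KS}. We check in addition that the conclusion does not depend on the chosen blowups.

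We use Fenichel's normal form \cite{fenichel,jones}, in the following local version. Suppose that a smooth family of planar vector fields in $(u,\eta)$ has the normally hyperbolic critical manifold $\eta=0$ for $\epsilon=0$. Then near any point of it there are $C^1$ coordinates $(\xi,\zeta)$, depending continuously on $\epsilon$ and equal to $(u,0)$ for $\eta=\epsilon=0$, in which
\begin{equation}\label{normalform}
 \xi'=f(\xi,\epsilon),\qquad \zeta'=\lambda(\xi,\zeta,\epsilon)\zeta.
\end{equation}
Here $\lambda$ is bounded away from zero, and $f\to0$ uniformly as $\epsilon\to0$.

\begin{lemma}\label{lem:rigid}
In the case \textnormal{(iii2)}, consider a chart
\begin{equation}\label{affine}
 v=V(u,\epsilon)+W(u,\epsilon)\eta,\qquad W>0\ \text{ for }\epsilon>0,
\end{equation}
over an open interval $I\subset U$. Suppose that the desingularized vector field is smooth in $u$, $\eta$ and a root of $\epsilon$, and that $\Se$ converges to a normally hyperbolic critical manifold $\eta=0$. Then $\omega:=W/(\nu\sqrt\epsilon)\to0$ at every point of $I$. Thus, seen in the $(u,w)$-plane, the chart shrinks onto $\Gamma_2$.
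\end{lemma}

\begin{proof}
We have $v=-\epsilon\log(1+\nu w/\sqrt\epsilon)$. Hence any two points with the same $u$ and bounded $w$ satisfy
\begin{equation}\label{compare}
 |\Delta w|=(1+o(1))\,\omega\,|\Delta\eta|.
\end{equation}
So the last assertion follows from the first. Suppose that $\omega(u_0,\epsilon)\ge\omega_0>0$ along a sequence $\epsilon\to0$. Take the coordinates \eqref{normalform} near $(u_0,0)$, and reverse time if necessary so that $\lambda<0$. Within their range choose a compact interval $J\not\ni u_0$, on the side of $u_0$ towards which $\Se$ now moves.

Consider the orbit that starts at $u=u_0$ with $w$ larger than on $\Se$ by a small fixed $d>0$. It converges to a parabola of \eqref{parabola} above $\Gamma_2$. So it passes over $J$, and its distance $|\Delta w|$ from $\Se$ is bounded below there. By \eqref{compare} it starts with $|\eta|\le2d/\omega_0$, and $|\zeta|$ decreases along it. For small $d$ it thus remains in the domain of \eqref{normalform} until it has passed $J$, and $\xi$ changes by a fixed amount before it reaches $J$. Since $f\to0$, the time needed for this tends to infinity. Hence $\zeta\to0$, and so $\Delta\eta\to0$, uniformly over $J$. By \eqref{compare}, $\omega\to\infty$ uniformly on $J$.

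Using \eqref{compare} once more, we find $\eta\to0$, and thus $\xi=u+o(1)$, on the whole box $\{u\in J,\ |w|\le1\}$. By \eqref{parabola}, the orbit through the midpoint of this box turns around inside it: $u$ first increases and then decreases by a fixed amount. But $\xi$ solves a scalar autonomous equation, so it is monotone. This is a contradiction.
\end{proof}

Suppose now that some finite sequence of blowups satisfies Definition~\ref{def:global}. The curve $S_0$ passes over all of $U$. By Sard's theorem there is an interval $I\subset U$ over which no point is blown up, and over which $S_0$ and all blown up curves are smooth graphs. Over $I$, the curve $S_0$ cannot run along the edge of a cylinder. Indeed, a monomial $\epsilon=r^a\rho^b$ with $a,b>0$ is conserved there, so the two transverse eigenvalues are both zero or both nonzero.

Away from the edges, a root of $\epsilon$ can serve as radial variable, and the blowups over $I$ become substitutions $\eta=V+W\hat\eta$ with coefficients depending on $(u,\epsilon)$. A smooth change of coordinate $\eta\mapsto\psi(\eta)$ made before such a substitution can be made after it instead, because
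\[
 \frac{\psi(V+W\hat\eta)-\psi(V)}{W}=\hat\eta\int_0^1\psi'(V+sW\hat\eta)\,ds
\]
is a smooth change of the coordinate $\hat\eta$. So $S_0$ lies in a chart of the form \eqref{affine}, and after adjusting $V$ it is $\eta=0$. By Lemma~\ref{lem:rigid}, this chart blows up the regular orbit $\Gamma_2$, which is excluded by Remark~\ref{rem:regular}. This proves (c), and with it Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:disc}
The classification is governed by the single coefficient $(1-k)\theta$ in \eqref{key}. It is uniformly small if either $1-k$ or $\nu^{-2}$ is small, and both fail to be small exactly when $\alpha\le\gamma\le\beta$. For this reason part (a) also covers the boundaries $\alpha=\gamma>\beta$ and $\alpha=\beta>\gamma$. These are the regimes of the standard and the total quasi-steady-state approximation, labelled (B1) and (B2) and left for later study in \cite[Section 10]{KS}. We have not treated the boundary of the cone $\alpha\le\gamma\le\beta$.

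\subsection{Comparison with previous work}
\textbf{Tropicalization and blowup}. The problem, the definition and the generic classification are due to Kristiansen and Szmolyan \cite{KS}. The blowups in Lemma~\ref{lem:space} are modelled on theirs, and flat blowups go back to \cite{flat}. Our simplification is that $y$ turns the relevant part of the resulting space into a product. Then \eqref{key} and \eqref{bound} replace the separate center manifold computations, the sphere at $u=\beta$ and the auxiliary systems in higher dimension. The system \eqref{inner} and its distinguished orbit appear in \cite[Section 8]{KS}, with the opposite sign of $z$. The continuation of that orbit to the lower critical manifold is stated there without details. The orbits $\Gamma_2$ and $\Gamma_3$ supply it, and they show that the regular flow occupies a whole interval of $u$-values.

\textbf{Phase plane methods}. Calder and Siegel \cite{calder} proved existence, uniqueness and concavity of the orbit from infinity, and they bounded it by isoclines. Our $y$ is the parameter $K$ by which they label the isoclines. By \eqref{slope}, monotonicity of $y$ is equivalent to concavity, and the sign argument for $g$ follows their treatment of inflection points. They do not consider blowups or the limit \eqref{scaling}.

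\textbf{Classical small parameters}. In the usual kinetic constants, $1-k=k_2/(k_{-1}+k_2)$ and $\nu^{-2}=e_0/K_M$. Both are familiar from the local theory \cite{segel,eilertsen}. Eilertsen and Schnell \cite{eilertsen} identified a transcritical singularity in the limit $\nu\to0$. Equation \eqref{inner} describes the passage through it, and the reduction of such a passage to a Riccati equation is standard, see \cite{krupa}.

\end{document}
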